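# A short proof of the Friz–Prömel theorem on Besov–Nikolskii type rough paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friz and Prömel showed that the Itô–Lyons map is locally Lipschitz on a scale of rough path spaces with arbitrary regularity $1/q\in(0,1]$ and integrability $p\in[q,\infty]$. They deduced this from the classical $q$-variation estimate. We give a much shorter deduction. An explicit metric turns two rough paths and their rescaled difference into a single path. Three elementary inequalities for that path then give both the continuity theorem and the equivalence of the Riesz and Nikolskii type distances.

## 1. Introduction

### Previous results

The solution of $dY=\sigma(Y)\,dX$ depends continuously on the rough path $X$ in $q$-variation (Lyons [L]). The standard Lipschitz form of this result is [FV, Theorem 10.26].

Starting from that estimate, Friz and Prömel [FP, Theorem 1.1] proved local Lipschitz continuity on a scale joining $q$-variation ($p=q$) to Hölder regularity ($p=\infty$). They also showed that three descriptions of the scale are equivalent [FP, Theorem 1.2]. Their proof has four parts:

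1. A comparison of the path norms, using an embedding into fractional Sobolev spaces and the Garsia–Rodemich–Rumsey inequality (Lemma 2.7, Proposition 2.8, Theorem 2.11).
2. An application of the classical estimate with a control assembled from $\lfloor q\rfloor+2$ pieces (Theorem 3.3).
3. A second round of comparisons, for distances between rough paths (Lemmas 3.4 and 3.6).
4. The hardest comparison of distances, proved by induction on the tensor level, with three families of error terms and an absorption argument (Lemma 3.7).

Later papers treat the classical Sobolev and Besov norms, which differ from those of [FP]. Liu, Prömel and Teichmann [LPT] reuse the control from part 2. Friz and Seeger [FS] cover the full Besov scale using a Besov sewing lemma and an embedding theorem for two-parameter functions. Gupta [G] extends their method to weighted spaces.

The closest in method is the work of Friz, Kern and Zorin-Kranich [FKZ]. They introduced the idea of viewing differences of rough paths as increments in a metric group. They treat equations of level at most two, and prove sharpened variation estimates for the purpose. I know of no earlier shortening of the proof in [FP] that covers all levels.

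### What is new

We prove Theorems 1.1 and 1.2 of [FP] in full from two short lemmas.

The main new ingredient is Lemma 2, an explicit metric on pairs of signatures of any level. Its triangle inequality is the binomial theorem. It eliminates part 4, and it supplies the control in part 2 as the $q$-variation of one path. Lemma 1 replaces parts 1 and 3 by direct averaging.

There is no induction on levels, Sobolev space, Garsia–Rodemich–Rumsey inequality or sewing lemma. The cases $q=1$ and $p\in\{q,\infty\}$ are covered by the same argument, and the equivalence constants are explicit. As in [FP], the classical $q$-variation estimate is the starting point. No result of [FP] or of the later papers is used.

Besides the metric-group viewpoint of [FKZ], we borrow three ideas. Normalising the difference by its size before forming a control is from [FP]. Factorial weights are a familiar way to make a homogeneous norm subadditive; compare [LV]. Comparing averages at dyadic scales goes back to Morrey and Campanato.

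## 2. Definitions and statement

The horizon $T>0$ and the dimensions $n,m$ are fixed, and constants may depend on them. Let $1\le q<\infty$ and $q\le p\le\infty$, and put
$$
\delta=1/q,\qquad \alpha=\delta-1/p\in[0,1],\qquad L=\lfloor q\rfloor .
$$

### Norms

Let $F(s,t)\ge0$ be defined for $0\le s\le t\le T$. Write $F(J)=F(s,t)$ when $J=[s,t]$. For $1\le r\le\infty$ set
$$
[F]_r(J)=\sup\big\|(F(J_i))_i\big\|_{\ell^r},
$$
where the supremum is over finite partitions $(J_i)$ of $J$ into intervals. Using the trivial partition, and concatenating partitions, we get
$$
F\le [F]_r=\big[[F]_r\big]_r. \tag{1}
$$

Define the local $q$-variation, the local Riesz variation and, for continuous $F$, the local Nikolskii norm:
$$
F^*=[F]_q,\qquad 
\mathcal RF=\big[J\mapsto |J|^{-\alpha}F(J)\big]_p,\qquad
\mathcal NF(s,t)=\sup_{0<h\le t-s}h^{-\delta}\|F(\cdot,\cdot+h)\|_{L^p[s,t-h]}.
$$
Here $L^\infty$ means the supremum norm. Put
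$$
\|F\|_V=\mathcal RF(0,T),\qquad 
\|F\|_{\tilde V}=\|F^*\|_V,\qquad 
\|F\|_{\hat N}=[\mathcal NF]_p(0,T).
$$
These three functionals take values in $[0,\infty]$. They are monotone, positively homogeneous and, by Minkowski's inequality, subadditive in $F$.

For a continuous path $f$ in a metric space, we apply all this notation to $F(s,t)=d(f_s,f_t)$. Since $\alpha p=\delta p-1$ for finite $p$, this gives exactly the $V^{\delta,p}$, $\tilde V^{\delta,p}$ and $\hat N^{\delta,p}$ norms of [FP]. For a path in a vector space, write $f_{s,t}=f_t-f_s$.

### Rough paths

Let $G=G^L(\mathbb R^n)$ be the group of step-$L$ signatures of continuous paths of bounded variation. Let $\pi_k$ be the projection onto $(\mathbb R^n)^{\otimes k}$, which carries the Euclidean norm.

The Carnot–Carathéodory norm $\|g\|$ is the infimum of the lengths of paths with signature $g$. It defines the metric $\|g^{-1}h\|$, which induces the usual topology on $G$. Bounding the integrand in an iterated integral gives
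$$
|\pi_kg|\le \|g\|^k/k!\qquad(0\le k\le L). \tag{2}
$$

For continuous $X,\bar X:[0,T]\to G$, write $X_{s,t}=X_s^{-1}X_t$. The three inhomogeneous distances of [FP] are
$$
\rho_\bullet(X,\bar X)=\max_{1\le k\le L}\|F_k\|_\bullet^{\,k},
\qquad 
F_k(s,t)=|\pi_k(X_{s,t}-\bar X_{s,t})|^{1/k},
\qquad \bullet\in\{V,\tilde V,\hat N\}.
$$

We consider the rough differential equations
$$
dY=\sigma(Y)\,dX,\quad Y_0=y,\qquad\qquad 
d\bar Y=\bar\sigma(\bar Y)\,d\bar X,\quad \bar Y_0=\bar y, \tag{3}
$$
with $\sigma,\bar\sigma:\mathbb R^m\to\mathcal L(\mathbb R^n,\mathbb R^m)$. Solutions and the spaces $\mathrm{Lip}^\gamma$ are understood as in [FV, Definitions 10.17 and 10.2].

**Theorem.** *Let $\bullet\in\{V,\tilde V,\hat N\}$. If $\bullet=\hat N$, assume $p>q$ and put $K=(2^\alpha-1)^{-1}$. Otherwise put $K=1$.*

*(i) Every continuous path $f$ in a metric space satisfies*
$$\|f\|_\bullet\le\|f\|_V\le K\|f\|_\bullet .$$

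*(ii) Let $X,\bar X:[0,T]\to G$ be continuous, with $\|X\|_\bullet,\|\bar X\|_\bullet\le b<\infty$. Put $B=K(2b+L^2)$. Then*
$$\rho_\bullet(X,\bar X)\le\rho_V(X,\bar X)\le B^L\rho_\bullet(X,\bar X).$$

*(iii) Suppose in addition that $\gamma>q$ and $\|\sigma\|_{\mathrm{Lip}^\gamma},\|\bar\sigma\|_{\mathrm{Lip}^\gamma}\le l$. Then the equations (3) have unique solutions, these have finite $\bullet$-norm, and*
$$
\|Y-\bar Y\|_\bullet\le C\Big(|y-\bar y|+\|\sigma-\bar\sigma\|_{\mathrm{Lip}^{\gamma-1}}+\rho_\bullet(X,\bar X)\Big),
\qquad C=C(b,l,\gamma,q,p).
$$

Part (iii) is Theorem 1.1 of [FP], including its precise forms, Theorem 3.3 and Corollaries 3.5 and 3.8. Parts (i) and (ii) contain their Theorem 1.2. At $p=q$ the space in question is the $q$-variation space $V=\tilde V$, as in [FP]. Section 6 shows that it cannot be replaced by $\hat N$ when $p=q>1$.

### The classical input

A *control* is a continuous function $\omega(s,t)\ge0$ that vanishes for $s=t$ and satisfies $\omega(s,u)+\omega(u,t)\le\omega(s,t)$ for $s\le u\le t$. We use two textbook facts. Neither involves the parameter $p$.

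**(A)** [FV, Proposition 5.8]. If $f$ is a continuous path in a metric space and $f^*(0,T)<\infty$, then $(f^*)^q$ is a control.

**(B)** [FV, Theorem 10.26]. Let $\gamma,\sigma,\bar\sigma$ be as in (iii), let $\omega$ be a control, and let $\varepsilon>0$. Suppose that, for all $s\le t$ and $1\le k\le L$,
$$
\|X_{s,t}\|,\ \|\bar X_{s,t}\|\le\omega(s,t)^{1/q},\qquad 
|\pi_k(X_{s,t}-\bar X_{s,t})|\le\varepsilon\,\omega(s,t)^{k/q}.
$$
Then the equations (3) have unique solutions, and
$$
|(Y-\bar Y)_{s,t}|\le C_0\big(|y-\bar y|+\|\sigma-\bar\sigma\|_{\mathrm{Lip}^{\gamma-1}}+\varepsilon\big)\,\omega(s,t)^{1/q}.
$$
The constant $C_0$ depends only on $q,\gamma,l$ and an upper bound for $\omega(0,T)$.

## 3. Three elementary inequalities

**Lemma 1.** *Let $F\ge0$ be continuous and let $J=[s,t]$ with $s<t$. Then:*

*(a) $F^*(J)\le|J|^\alpha\,\mathcal RF(J)$.*

*(b) $\mathcal NF(J)\le\mathcal RF(J)$.*

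*(c) If $p>q$ and $F(u,v)=d(f_u,f_v)$ for a continuous path $f$, then $F(J)\le(2^\alpha-1)^{-1}|J|^\alpha\,\mathcal NF(J)$.*

*Proof.* (a) Since $1/q=1/p+\alpha$, Hölder's inequality gives, for every partition $(J_i)$ of $J$,
$$
\big\|(F(J_i))_i\big\|_{\ell^q}\le\big\|(|J_i|^{-\alpha}F(J_i))_i\big\|_{\ell^p}\Big(\sum_i|J_i|\Big)^{\alpha}.
$$

(b) For $p=\infty$ the two sides are equal by definition. Let $p<\infty$ and $0<h\le t-s$. For $u\in[s,s+h]$, consider those intervals $J_i(u)=[u+ih,u+(i+1)h]$, $i\ge0$, that lie in $J$. They have length $h$ and can be completed to a partition of $J$. Hence
$$
\int_s^{t-h}F(u,u+h)^p\,du=\int_s^{s+h}\sum_iF(J_i(u))^p\,du
\le h\cdot h^{\alpha p}\,\mathcal RF(J)^p=h^{\delta p}\,\mathcal RF(J)^p .
$$

(c) We may assume that $M=\mathcal NF(J)$ is finite. Put $A(h)=\frac1h\int_s^{s+h}F(s,u)\,du$. For $2h\le|J|$, the triangle inequality and then Hölder's inequality give
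$$
\begin{aligned}
A(2h)&=\frac1{2h}\int_s^{s+h}\big(F(s,u)+F(s,u+h)\big)\,du\\
&\le A(h)+\frac1{2h}\int_s^{s+h}F(u,u+h)\,du\ \le\ A(h)+\tfrac12Mh^\alpha .
\end{aligned}
$$
By continuity, $A(h)\to0$ as $h\to0$. Summing over $h=2^{-j}|J|$, $j\ge1$, we obtain
$$
\frac1{|J|}\int_JF(s,u)\,du\le\frac{M|J|^\alpha}{2(2^\alpha-1)}.
$$
Reversing time gives the same bound for the average of $F(u,t)$. Now average $F(s,t)\le F(s,u)+F(u,t)$ over $u\in J$. ∎

## 4. A metric on pairs

Fix $\varepsilon>0$. For $(g,\bar g)$ in the product group $G\times G$, put
$$
\nu(g,\bar g)=\max\Big\{\|g\|,\ \|\bar g\|,\ \max_{1\le k\le L}\Big(\frac{(k-1)!}{\varepsilon}\,|\pi_k(g-\bar g)|\Big)^{1/k}\Big\}.
$$

**Lemma 2.** *The formula $d_\varepsilon(z,w)=\nu(z^{-1}w)$ defines a metric on $G\times G$.*

*Proof.* Since $\pi_0(g-\bar g)=0$, the number $\nu(g,\bar g)$ is the least $\lambda\ge0$ such that
$$
\|g\|,\ \|\bar g\|\le\lambda,\qquad 
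|\pi_k(g-\bar g)|\le\varepsilon k\,\frac{\lambda^k}{k!}\quad(0\le k\le L).
$$
Let $\lambda=\nu(g,\bar g)$ and $\mu=\nu(h,\bar h)$. Then $\|gh\|,\|\bar g\bar h\|\le\lambda+\mu$. From $gh-\bar g\bar h=(g-\bar g)h+\bar g(h-\bar h)$ and (2),
$$
|\pi_k(gh-\bar g\bar h)|\le\sum_{i+j=k}(\varepsilon i+\varepsilon j)\frac{\lambda^i\mu^j}{i!\,j!}
=\varepsilon k\,\frac{(\lambda+\mu)^k}{k!}.
$$
Thus $\nu(gh,\bar g\bar h)\le\lambda+\mu$, which gives the triangle inequality.

The inverse of a signature is the signature of the reversed path. So inversion preserves $\|\cdot\|$, and it acts on level $k$ by the linear isometry $v_1\otimes\dots\otimes v_k\mapsto(-1)^kv_k\otimes\dots\otimes v_1$. Hence $\nu(z^{-1})=\nu(z)$, and $d_\varepsilon$ is symmetric. Finally, $\nu$ vanishes exactly at the identity. ∎

## 5. Proof of the theorem

**(i)** Divide (a) and (c) of Lemma 1 by $|J|^\alpha$, and apply $[\,\cdot\,]_p$ to all three inequalities. By (1), inequalities (a) and (b) give
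$$
\|F\|_{\hat N}\le\|F\|_V=\|F^*\|_V=\|F\|_{\tilde V}\qquad\text{for every continuous }F\ge0. \tag{4}
$$
For $p>q$, inequality (c) gives $\|f\|_V\le(2^\alpha-1)^{-1}\|f\|_{\hat N}$. This proves (i).

**(ii)** The first inequality is (4) applied to each $F_k$. By (2),
$$
F_k(s,t)\le\|X_{s,t}\|+\|\bar X_{s,t}\|, \tag{5}
$$
so $\rho_\bullet(X,\bar X)$ is finite.

Fix $\varepsilon>\rho_\bullet(X,\bar X)$. Regard $Z=(X,\bar X)$ as one path in $(G\times G,d_\varepsilon)$, and put
$$
D(s,t)=d_\varepsilon(Z_s,Z_t)=\nu(X_{s,t},\bar X_{s,t}).
$$
Since $1\le(k-1)!\le L^k$, the definition of $\nu$ gives
$$
\|X_{s,t}\|,\ \|\bar X_{s,t}\|\le D(s,t),\qquad F_k(s,t)\le\varepsilon^{1/k}D(s,t), \tag{6}
$$
and
$$
D(s,t)\le\|X_{s,t}\|+\|\bar X_{s,t}\|+L\sum_{k=1}^L\varepsilon^{-1/k}F_k(s,t). \tag{7}
$$

By (5) and (7), $Z$ is continuous. By the choice of $\varepsilon$, each $\varepsilon^{-1/k}F_k$ has $\bullet$-norm at most $1$. So (7) gives $\|D\|_\bullet\le2b+L^2$. Applying (i) to $Z$, we get
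$$
\|D\|_V\le B. \tag{8}
$$
Since $B\ge1$, (6) and (8) give $\rho_V(X,\bar X)\le\varepsilon B^L$. Let $\varepsilon\downarrow\rho_\bullet(X,\bar X)$.

**(iii)** Take $\varepsilon$ and $D$ as above. Lemma 1(a) and (8) give $D^*(0,T)\le T^\alpha B$. By (A), $\omega=(D^*)^q$ is a control, and its bound $\omega(0,T)\le(T^\alpha B)^q$ does not depend on $\varepsilon$.

Since $D\le D^*$, the inequalities (6) imply the hypotheses of (B). So the solutions exist, are unique, and satisfy
$$
|(Y-\bar Y)_{s,t}|\le C_0E\,D^*(s,t),\qquad 
E=|y-\bar y|+\|\sigma-\bar\sigma\|_{\mathrm{Lip}^{\gamma-1}}+\varepsilon .
$$
Taking norms and using (4) and (8),
$$
\|Y-\bar Y\|_\bullet\le\|Y-\bar Y\|_V\le C_0E\,\|D^*\|_V=C_0E\,\|D\|_V\le C_0BE .
$$
Letting $\varepsilon\downarrow\rho_\bullet(X,\bar X)$ proves the estimate with $C=C_0B$.

The special case $\bar\sigma=0$, in which $\bar Y$ is constant, shows that $\|Y\|_\bullet<\infty$. By symmetry, $\|\bar Y\|_\bullet<\infty$ as well. ∎

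## 6. Remarks on the endpoints

This section is not needed for the proof. It settles part (iii) in the one case left out above, $\bullet=\hat N$ with $p=q$, and records an improvement for $q=1$.

**For $p=q=1$, part (iii) also holds for $\hat N$.** Here $G=\mathbb R^n$ and $\rho_\bullet(X,\bar X)=\|X-\bar X\|_\bullet$. Every continuous Euclidean path satisfies
$$
|f_{s,t}|=\lim_{h\to0}\Big|\frac1h\int_s^{t-h}f_{u,u+h}\,du\Big|\le\mathcal Nf(s,t).
$$
With (4), this gives $\|f\|_{\hat N}=\|f\|_V$, so the claim is the case $\bullet=V$.

**For $p=q>1$, the Itô–Lyons map need not even be continuous for $\hat N$.** Take $T=2$ and $n=m=1$. For $0<\eta<1$ let
$$
f_t=\min(t,1)^{\eta^2},\qquad g_t=\max(t-1,0).
$$
Let $s\le u\le t-h$. We always have $f_{u,u+h}^q\le f_{s,t}$. If $u>\eta h$, then also $f_{u,u+h}\le\eta^2h/u\le\eta$. Splitting the integral at $u=\eta h$ gives
$$
\frac1h\int_s^{t-h}f_{u,u+h}^q\,du
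\le\eta f_{s,t}+\frac{\eta^{q-1}}h\int_s^{t-h}f_{u,u+h}\,du
\le(\eta+\eta^{q-1})f_{s,t}.
$$
Hence $\|f\|_{\hat N}^q\le\eta+\eta^{q-1}$.

Let $X$ and $\bar X$ be the signature lifts of the increasing paths $g$ and $f+g$. By (4), their $\hat N$-norms are at most $2$. Moreover,
$$
F_k(s,t)^k=\frac{(f+g)_{s,t}^k-g_{s,t}^k}{k!}\le f_{s,t}\,(f+g)_{s,t}^{k-1}.
$$
Hölder's inequality, in the integrals and then in the sums, gives $\rho_{\hat N}(X,\bar X)\le2^{L-1}\|f\|_{\hat N}$. This tends to $0$ as $\eta\to0$.

Now take $y=\bar y=1$, and let $\sigma=\bar\sigma$ be smooth and compactly supported with $\sigma(x)=x$ on $[1,e^2]$. Then $Y=e^g$ and $\bar Y=e^{f+g}$. On $[1,2]$ we have $\bar Y_t-Y_t=(e-1)e^{t-1}$, which is nonconstant and independent of $\eta$. So $\|Y-\bar Y\|_{\hat N}$ does not tend to $0$.

**For $q=1$, one may take $\gamma=1$.** Read $\|\cdot\|_{\mathrm{Lip}^0}$ as the supremum norm. The equations (3) are then Stieltjes equations with Lipschitz coefficients, so they are uniquely solvable. Under the hypotheses of (B) on $X$ and $\bar X$,
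$$
|(Y-\bar Y)_{s,t}|\le l\int_s^t|Y-\bar Y|\,|dX|+\big(\|\sigma-\bar\sigma\|_\infty+l\varepsilon\big)\,\omega(s,t).
$$
Gronwall's inequality gives the conclusion of (B), and Section 5 applies unchanged. This also recovers [FP, Proposition 3.1].
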